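# A sharp threshold for the number of interventions in stepped-wedge cluster-randomized trials with time-varying treatment effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stepped-wedge cluster-randomized trials increasingly evaluate several interventions whose effects may change with exposure time. We ask when one trial with $I$ clusters and $T$ periods can estimate the additive effect curves of $m$ interventions as precisely as $m$ separate trials with $I$ clusters each. Exact equality requires an orthogonal array, and hence at least $(T-1)^2$ clusters under the standard rollout. We prove that, as $T$ grows, asymptotic equality is attainable if and only if $m\log T=o(I)$. This holds even with one cluster per step, for any intraclass correlation, and for a broad class of stationary correlation structures. It is attained by randomizing each rollout order separately, subject to the restriction that no cluster is an early adopter of two interventions. Beyond the threshold, every design with standard rollouts has a worst-case variance inflation that is exponential in $m\log T/I$. By comparison, the concurrent design loses a factor of order $m$ for an exposure-time-averaged effect, and a factorial design with a fixed lag loses a factor of order at least $T^2/\log T$. An eight-cluster example shows a gain over both designs in a small trial.

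**Keywords:** stepped-wedge cluster-randomized trials, multiple interventions, time-varying treatment effect, optimal design, restricted randomization, random matrices

## 1 Introduction

A stepped-wedge cluster-randomized trial (SW-CRT) introduces an intervention to clusters in a random order and does not withdraw it [1]. If the effect changes with exposure time, an analysis that assumes a constant effect can be badly biased and can have the wrong sign [2]. Fitting one effect per exposure time removes this bias. Variance formulas for that model are available [3], and they commonly call for 1.5 to 3 times the sample size [4]. Since clusters are scarce, it is attractive to use the same ones to evaluate several interventions.

Lyons et al. [5] described concurrent, supplementation and factorial designs for this purpose. Under constant effects, Grayling et al. [6] searched numerically for efficient multi-arm designs, and Sundin and Crespi [7] developed power calculations. Chen et al. [8] allowed each intervention its own effect curve and derived the bias of the constant effect estimator. In their simulations the concurrent design was usually somewhat more powerful than the factorial design, and they identified the dependence of sample size on design structure as a topic for further work. Levy and Yamal [9,10] have since given variance and power formulas for general correlation structures and parametric effect curves. A separate literature optimizes the rollout of a single intervention [11–13].

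To our knowledge, this work does not determine what the best design can achieve with several unrestricted effect curves. Classical factorial theory offers orthogonal arrays and product designs [14–16], but these are too large for most SW-CRTs. A standard trial with 10 periods would need at least 81 clusters, whereas the trial analyzed in [8] had 10.

We show that far fewer clusters suffice asymptotically, and we find the threshold. A standard SW-CRT can evaluate $m$ interventions with vanishing loss of precision exactly when $m=o(I/\log T)$. Sufficiency follows from a finite-sample bound for a simple restricted randomization, valid for arbitrary rollout schedules and covariance matrices. Necessity follows from a determinant inequality that holds for every way of combining standard rollouts.

Section 2 describes the designs and the model. Section 3 gives exact results for particular designs, and Section 4 establishes the threshold. Section 5 presents an example, and Section 6 discusses implications and limitations. All proofs are in the Appendix.

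## 2 Stepped wedge designs with multiple interventions

We write $\mathbf I$ for an identity matrix, $\mathbf 1$ for a vector of ones, and $\mathbf J=\mathbf 1\mathbf 1'$. The Euclidean norm is $|\cdot|$, the operator norm is $\|\cdot\|$, and $A\preceq B$ means that $B-A$ is positive semidefinite. Let $H_n=\sum_{j\le n}1/j$.

### 2.1 Schedules and designs

Consider $I$ clusters, $T\ge3$ periods and $m\ge2$ interventions, and put $S=T-1$. The *schedule* of intervention $k$ is a list of start periods $t_{k,1}\le\dots\le t_{k,I}$ in $\{2,\dots,T,\infty\}$, not all equal. The value $\infty$ means that the intervention is never started. In the *standard schedule*, $I=rS$, and $r$ clusters start in each of the periods $2,\dots,T$. Those starting in period $a+1$ form *wave* $a$.

A *design* consists of permutations $\pi_1,\dots,\pi_m$ of $\{1,\dots,I\}$. Cluster $i$ has rank $\pi_k(i)$ for intervention $k$ and starts it in period $t_{k,\pi_k(i)}$. The *first wave* of an intervention is the set of clusters with its earliest start period.

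### 2.2 Time-varying fixed treatment effect model

We use the additive model of Chen et al. [8] for the vector of cluster-period means,
$$
\bar y_i=\beta+\sum_{k=1}^m Z_{k,i}\,\delta_k+\epsilon_i,\qquad \operatorname{Cov}(\epsilon_i)=\Sigma .
$$
Here $\beta$ contains the period effects, and $\delta_k$ contains one effect $\delta_{k,e}$ for each exposure time $e$ that occurs. The errors have mean zero and are independent across clusters. The matrix $\Sigma$ is positive definite, with smallest eigenvalue $\sigma^2$. Finally, $Z_{k,i}=Z_k(\pi_k(i))$, where the $(j,e)$ entry of $Z_k(u)$ is $1$ if $j-t_{k,u}+1=e$ and $0$ otherwise. The exposure-time-averaged effect $\Delta_k$ is the mean of the entries of $\delta_k$.

After eliminating $\beta$, the information matrix $M$ for $\delta=(\delta_1',\dots,\delta_m')'$ has blocks
$$
M_{kl}=\sum_{i=1}^I(Z_{k,i}-\bar Z_k)'\,\Sigma^{-1}(Z_{l,i}-\bar Z_l),\qquad \bar Z_k=\frac1I\sum_iZ_{k,i}. \tag{1}
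$$
The generalized least squares estimator has $\operatorname{Var}(\hat\delta)=M^{-1}$. All variances are conditional on the design. Under normal errors, our lower bounds apply to every unbiased estimator.

### 2.3 Variance inflation

The block $M_k:=M_{kk}$ depends on the schedule but not on the design. It is the information in a trial that devotes all $I$ clusters to intervention $k$ alone. We define the *variance inflation* of a design by
$$
\Lambda=\max_{c\neq0}\frac{\operatorname{Var}\big(\sum_kc_k'\hat\delta_k\big)}{\sum_kc_k'M_k^{-1}c_k},
$$
with $\Lambda=\infty$ if $M$ is singular. The denominator is the variance obtained from $m$ separate trials, which use $mI$ clusters in total. The maximum covers effects at single exposure times, averaged effects, comparisons between interventions, and combined effects. Equivalently,
$$
\Lambda=1/\lambda_{\min}(G),\qquad G_{kl}=M_k^{-1/2}M_{kl}M_l^{-1/2}.
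$$

Our upper bounds involve one constant that describes the single-intervention trials. Let $N_{k,e}$ be the number of clusters that reach exposure time $e$ of intervention $k$, and put $D_k=\operatorname{diag}_e(N_{k,e})$. Let $h$ be the smallest number such that
$$
D_k\preceq h\sigma^2M_k\quad\text{for all }k. \tag{2}
$$
Since $\sigma^2M_k\preceq D_k$, we have $h\ge1$. For the standard schedule, $h$ is bounded whatever the size of the trial and the intraclass correlation.

**Lemma 1.** *Suppose that the schedules are standard and that $\Sigma_0\preceq\Sigma\preceq\kappa\Sigma_0$, where $\Sigma_0=\sigma_0^2\mathbf I+\tau^2\mathbf J$. Then $h\le36\kappa$.*

The exchangeable, nested exchangeable and block exchangeable models all have $\kappa=1$.

## 3 Exact results for crossed, concurrent and factorial designs

Identifiability depends only on the first waves.

**Proposition 1.** *The matrix $M$ is nonsingular if and only if $\mathbf 1$ and the indicator vectors of the $m$ first waves are linearly independent in $\mathbb R^I$. The same statement with $m=1$ shows that each $M_k$ is nonsingular.*

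Thus a standard trial with one cluster per step can identify as many as $I-1$ effect curves. The supplementation design in [8] is unidentifiable because its two first waves coincide.

Call a design *crossed* if, for a cluster chosen uniformly at random, the start periods of any two interventions are independent.

**Proposition 2.** *For every $\Sigma$ and every design, $\Lambda\ge1$. Equality holds if and only if the design is crossed.*

Sufficiency is the classical principle of proportional frequencies [15,16]. In a crossed design $M$ is block diagonal, so the bias that one intervention transmits to the constant effect estimator of another [8] also disappears. With standard schedules, however, a crossed design is an orthogonal array of strength two with $S$ levels. It requires $I\ge S^2$ and, by Rao's bound [14], $m\le(I-1)/(S-1)$.

We next consider the two designs compared in [8]. Let $M_0$ be the information in a single-intervention standard trial with $I$ clusters, and let $M_+$ be the same matrix computed without centering in (1). By (2), the variance of the averaged effect in this benchmark trial lies between $\sigma^2H_S/(IS)$ and $h\sigma^2H_S/(IS)$.

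**Proposition 3.** *(a) In the concurrent design, which divides the $I$ clusters into $m$ equal standard single-intervention trials,*
$$
\operatorname{Var}(\hat\delta)=\mathbf J_m\otimes M_0^{-1}+(m\mathbf I_m-\mathbf J_m)\otimes M_+^{-1}.
$$
*In particular, $\operatorname{Var}(\hat\Delta_k)\ge m\sigma^2H_S/(IS)$.*

*(b) Consider an identifiable design with $m=2$ and $t_{1,1}=2$. Suppose that the two start periods differ by at most $g$ in every cluster, counting $\infty$ as $T+1$. Then $\operatorname{Var}(\hat\Delta_1)\ge\sigma^2T/(4Ig^2)$.*

Relative to the benchmark, the concurrent design therefore loses a factor of order $m$. A factorial design with lag $g$ loses a factor of order at least $T^2/(g^2\log T)$. The factorial designs simulated in [8] have such a lag, which makes the two exposure times nearly collinear. The next section shows that this loss is avoidable.

## 4 Large-sample behavior of the best design

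### 4.1 Attaining single-intervention precision

For an integer $d\ge0$ with $md\le I$, *$d$-restricted randomization* draws $(\pi_1,\dots,\pi_m)$ uniformly among the designs in which no cluster has rank at most $d$ for two interventions. To carry it out, draw $m$ disjoint ordered lists of $d$ early adopters, and complete each list by an independent random ordering of the other clusters. The procedure does not use $\Sigma$.

**Theorem 1.** *There is an absolute constant $C\ge1$ with the following property. Consider any schedules and any $\Sigma$. Let $r$ be the size of the smallest first wave, and put*
$$
\lambda=1+\log\frac Ir,\qquad s=\sqrt{\frac{\log(IT)}{d+r}}+\sqrt{\frac{m(d+\lambda)}{I}},\qquad \eta=Chs .
$$
*Suppose that $\eta\le1/2$. Under $d$-restricted randomization, the event $\mathcal A=\{\|G-\mathbf I\|\le\eta\}$ has probability at least $1-(IT)^{-2}$. On this event,*
$$
\Lambda\le1+2\eta\qquad\text{and}\qquad M_k^{-1}\preceq\operatorname{Var}(\hat\delta_k)\preceq(1+2\eta^2)M_k^{-1}\quad\text{for all }k .
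$$
*If also $d^2\le I/2$, then for every $k$ and every fixed $c\ne0$,*
$$
\mathrm E\left[\frac{\operatorname{Var}(c'\hat\delta_k)}{c'M_k^{-1}c}-1\,;\ \mathcal A\right]\le\frac{4(m-1)h\lambda}{I-1}. \tag{3}
$$

In (3) the expectation is over the randomization, restricted to $\mathcal A$. The schedules may differ between interventions and may include untreated clusters. Each can therefore be chosen by single-intervention methods before the rollouts are combined.

### 4.2 A lower bound for every design

With the standard schedule, a cluster in wave $a$ ends the trial at an exposure time that is observed only $ra$ times. Each intervention thus contributes an average leverage of about $H_S/I$ to a cell of the last period. This suggests that the governing quantity is
$$
\varepsilon=\frac{m\log T}{I}.
$$
The following theorem shows that no arrangement of the rollouts avoids this cost.

**Theorem 2.** *Suppose that the schedules are standard and that $\Sigma_0\preceq\Sigma\preceq\kappa\Sigma_0$. Here $\Sigma_0=\tau^2\mathbf J+\Gamma$, and $\Gamma$ is the covariance matrix of a stationary autoregression of order $P\ge0$. Consider any identifiable design and any integer $1\le\nu<(S-P)/2$. With $\gamma=m/I$ and $L=\kappa\Lambda/\{1-2\nu/(S-P)\}$,*
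$$
\Big(\frac{\nu}{\mathrm eL}\Big)^{\gamma}\le1+\gamma L(2+\log\nu). \tag{4}
$$
*In particular, if $T\ge2P+20$, then*
$$
\Lambda^2\ge\frac{T^{m/I}}{200\,\kappa^2(3+\varepsilon)}. \tag{5}
$$

The random intercept model of [1,8] is the case $P=0$, $\kappa=1$. When $m$ is a fixed fraction of $I$, inequality (5) forces the inflation to grow polynomially in $T$, even though all effects may be identifiable.

### 4.3 The threshold

**Corollary 1.** *Consider a sequence of trials with standard schedules and $T\to\infty$. Let $\Sigma=\tau^2\mathbf J+\varsigma^2\Gamma_T$, where $\Gamma_T$ is the covariance matrix of a fixed stationary process with a continuous, strictly positive spectral density. The quantities $m\ge2$, $r\ge1$, $\tau\ge0$ and $\varsigma>0$ may vary arbitrarily. Let $\Lambda^*$ be the minimum of $\Lambda$ over all designs. Then*
$$
\Lambda^*\to1\quad\text{if and only if}\quad m\log T=o(I).
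$$
*More precisely:*

1. *If $\varepsilon\to0$, then $d$-restricted randomization with $d=\lfloor\sqrt{I\log T/m}\rfloor$ gives $\Lambda\to1$ in probability.*
2. *If $\varepsilon\to\varepsilon_0\in(0,\infty)$, then $\liminf\Lambda^*\ge(\mathrm e^{\varepsilon_0}-1)/\varepsilon_0>1$.*
3. *If $\varepsilon\to\infty$, then $\Lambda^*\to\infty$.*

This covariance class includes the exchangeable models above and exponential decay with fixed parameters. In case 1, capping $d$ at $\sqrt{I/2}$ preserves the conclusion, and (3) then shows that the variance of a prespecified contrast, such as $\Delta_k$, is inflated by a factor of only $1+O_P(m\log T/I)$. If $m=o(\sqrt I/\log I)$, the restriction can be dropped, and independent randomization of each rollout order already gives $\Lambda\to1$ in probability.

## 5 An illustrative example

Chen et al. [8] compared designs with $T=5$, $I=8$ and $m=2$. Table 1 lists their two designs and a third, in which both interventions have the standard schedule but their orders are decorrelated. Eight clusters are too few to cross two standard schedules. We take $\Sigma=\sigma^2\mathbf I+\tau^2\mathbf J$.

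Each design is symmetric in the two interventions. With $c=\mathbf 1/4$, equation (1) therefore gives
$$
\operatorname{Var}(\hat\Delta_k)=\tfrac12c'\{(M_{11}+M_{12})^{-1}+(M_{11}-M_{12})^{-1}\}c .
$$

**Table 1.** Variance of $\hat\Delta_k$, divided by its variance in a standard eight-cluster trial of one intervention.

| Design | Start periods in the eight clusters | $\tau^2=0$ | $\tau^2=\sigma^2$ |
|---|---|---|---|
| Factorial, lag one | (2,3), (3,4), (4,5), (5,∞), and their reversals | 1.56 | 1.38 |
| Concurrent | (2,∞), (3,∞), (4,∞), (5,∞), and their reversals | 1.24 | 1.21 |
| Decorrelated factorial | (2,3), (2,4), (3,2), (3,3), (4,2), (4,5), (5,4), (5,5) | 1.13 | 1.14 |

The first two rows agree with the ordering found by simulation in [8], and the third improves on both. With 16 clusters, an orthogonal array accommodates five interventions with ratio exactly 1. The concurrent design with four interventions then has ratios 1.73 and 1.62.

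## 6 Summary and discussion

Under standard rollouts, the number of interventions is subject to three different limits. Exact single-intervention precision permits at most about $I/T$ interventions. Asymptotic single-intervention precision permits exactly $o(I/\log T)$. Identifiability permits up to $I-1$.

Below the threshold, sample size planning reduces to first order to the single-intervention calculation [3], apart from any multiplicity adjustment. When additivity is credible, our results favor separately randomized rollout orders over a fixed lag. The constant in Theorem 1 has not been evaluated, so in a small trial the variance of a candidate design should be computed from (1).

Several limitations remain. We assumed additive effects, a common known covariance matrix, and the feasibility of delivering several interventions to one cluster. The concurrent design needs no additivity assumption, and by Proposition 3(a) it can be more precise for the particular contrast $\Delta_1-\Delta_2$. The threshold is sharp, but we have not determined the exact rate at which $\Lambda^*$ approaches 1. The lower bound concerns all contrasts jointly, and it is open whether the factor $\log T$ is still necessary when only contrasts within an intervention are considered.

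## Appendix: Proofs

Throughout, $C$ denotes an absolute constant whose value may change. For a random matrix or variable $W$, write $\|W\|_{(p)}=(\mathrm E\|W\|^p)^{1/p}$.

For standard schedules we often index exposure time in reverse, by $n=T-e\in\{1,\dots,S\}$. Wave $a$ then displays the parameter with index $a+t$ in period $T-t$, provided that $a+t\le S$. In this indexing, $D_k=r\operatorname{diag}(n)$.

### A.1 Proof of Lemma 1

Let $Z_a$ be the exposure matrix of wave $a$. The $(n,n')$ entries of
$$
\sum_aZ_a'Z_a,\qquad \sum_aZ_a'\mathbf JZ_a,\qquad S\bar Z'\bar Z,\qquad S\bar Z'\mathbf J\bar Z
$$
are respectively $n1\{n=n'\}$, $\min(n,n')$, $\min(n,n')/S$ and $nn'/S$. Since $\sigma^2\ge\sigma_0^2$, we have $\Sigma^{-1}\succeq(\kappa\sigma^2)^{-1}(\mathbf I-\mathbf J/T)$. Hence
$$
\kappa\sigma^2M_k\succeq D_k^{1/2}(\mathbf I-K)D_k^{1/2},\qquad K_{nn'}=\frac{(S+T)\min(n,n')-nn'}{ST\sqrt{nn'}} .
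$$
Summing over $1\le n,n'\le S$,
$$
\sum\frac{\min(n,n')^2}{nn'}=\frac{ST}2,\qquad \sum\min(n,n')=\frac{ST(S+T)}6,\qquad \sum nn'=\frac{S^2T^2}4 .
$$
Using $(S+T)^2=4ST+1$ and $ST\ge6$, we obtain
$$
\operatorname{tr}K^2=\frac{(S+T)^2}{6ST}+\frac14=\frac{11}{12}+\frac1{6ST}\le\frac{17}{18}<\Big(\frac{35}{36}\Big)^2 .
$$
Thus $\mathbf I-K\succeq\mathbf I/36$. ∎

### A.2 Proofs of Propositions 1–3

*Proposition 1.* We have $\delta'M\delta=0$ exactly when $\sum_kZ_{k,i}\delta_k$ does not depend on $i$. Suppose this holds for some $\delta\ne0$. Take the first period in which a nonzero entry of $\delta$ is displayed in any cluster. Only first waves can display a nonzero entry in that period. A nontrivial combination of their indicators is therefore constant.

Conversely, suppose that such a combination exists, with coefficients $c_k$. Let $\delta_k$ equal $c_k$ at its longest exposure time and zero elsewhere. These entries appear only in the first waves in period $T$, so $\delta'M\delta=0$. ∎

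*Proposition 2.* The diagonal blocks of $G$ are identities, so its eigenvalues average 1. Hence $\Lambda\ge1$, with equality exactly when $M_{kl}=0$ for all $k\ne l$.

Fix $k\neq l$. Let $n_{ab}$ count the clusters that start these interventions in periods $a$ and $b$, and put $\Theta_{ab}=n_{ab}-n_{a\cdot}n_{\cdot b}/I$. Writing $Z_k[a]$ for the exposure matrix of start period $a$,
$$
M_{kl}=\sum_{a,b}\Theta_{ab}\,Z_k[a]'\Sigma^{-1}Z_l[b].
$$
This vanishes if $\Theta=0$. Otherwise, since the rows and columns of $\Theta$ sum to zero, some $\Theta_{ab}\ne0$ has $a$ and $b$ finite. Choose one with $a+b$ minimal. Only start periods $a'\le a$ and $b'\le b$ contribute to entry $(T-a+1,T-b+1)$ of $M_{kl}$. That entry therefore equals $\Theta_{ab}(\Sigma^{-1})_{TT}\ne0$. ∎

*Proposition 3.* (a) The uncentered information is $\mathbf I_m\otimes M_+/m$. Each $\bar Z_k$ is $1/m$ times its value in the benchmark trial, so centering subtracts $\mathbf J_m\otimes(M_+-M_0)/m^2$. Thus
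$$
mM=(\mathbf J_m/m)\otimes M_0+(\mathbf I_m-\mathbf J_m/m)\otimes M_+ .
$$
Inverting on the two orthogonal subspaces gives the formula. The inequality follows from $M_0\preceq M_+\preceq\sigma^{-2}(I/S)\operatorname{diag}(n)$.

(b) Take $\delta_{1,e}=e$ and $\delta_{2,e}=-e$. Every entry of $Z_{1,i}\delta_1+Z_{2,i}\delta_2$ has absolute value at most $g$, so $\delta'M\delta\le ITg^2/\sigma^2$. For this $\delta$ we have $\Delta_1=T/2$. The Cauchy–Schwarz inequality gives $\operatorname{Var}(\hat\Delta_1)\ge\Delta_1^2/(\delta'M\delta)$. ∎

### A.3 Two probabilistic lemmas

For a matrix divided into blocks, $\operatorname{Off}(\cdot)$ sets the diagonal blocks to zero. A *random sign* is uniform on $\{-1,1\}$. The first lemma is a symmetrization inequality of a standard kind.

**Lemma 2.** *Let $A_1,\dots,A_n$, with $n\ge2$, be matrices with mean $\bar A$. Let $\pi$ be a uniform permutation, and let $\xi_i$ be independent random signs, independent of $\pi$. Let $W$ and $Y$ have block rows $A_{\pi(i)}-\bar A$ and $\xi_iA_{\pi(i)}$, respectively. Then $\mathrm Ef(W)\le\mathrm Ef(4Y)$ for every convex function $f$.*

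*Proof.* Independently choose $\lfloor n/2\rfloor$ disjoint ordered pairs $(i,i^*)$ uniformly at random, and let $\mathcal H$ be the set of their first elements. Let $V$ have block row $A_{\pi(i)}-A_{\pi(i^*)}$ for $i\in\mathcal H$, and zero otherwise. Then
$$
\mathrm E(V\mid\pi)=\theta W,\qquad \theta=\lfloor n/2\rfloor/(n-1)\ge1/2 .
$$
Exchanging the values of $\pi$ within pairs preserves its law. Hence $V$ has the law of $V_1-V_2$, whose block rows are $\xi_iA_{\pi(i)}$ and $\xi_iA_{\pi(i^*)}$ on $\mathcal H$ and zero elsewhere. The matrices $V_1$ and $-V_2$ have the same law. Also, $V_1$ is obtained from $Y$ by averaging over the signs outside $\mathcal H$. Convexity gives
$$
\mathrm Ef(W)\le\mathrm Ef(V/\theta)\le\mathrm Ef(2V_1/\theta)\le\mathrm Ef(2Y/\theta).
$$
The function $x\mapsto\mathrm Ef(xY)$ is even and convex, so it is nondecreasing for $x\ge0$. Since $2/\theta\le4$, the result follows. ∎

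The second lemma uses the moment comparison method of Bandeira and van Handel [17]. That method was extended to block matrices by Bandeira and Ding [18] and to Gram matrices by Cai, Han and Zhang [19]. We prove the combined form that we need.

**Lemma 3.** *Let $X$ have blocks $\xi_{ic}B_{ic}$, with independent random signs $\xi_{ic}$ and fixed matrices $B_{ic}$. Suppose there are $n$ block columns, each of width at most $T$. Suppose that $b_{ic}=\|B_{ic}\|$ satisfies, for some $w>0$,*
$$
b_{ic}^2\le w,\qquad \sum_ib_{ic}^2\le\alpha,\qquad \sum_cb_{ic}^2\le\rho .
$$
*Then, for every integer $p\ge1$,*
$$
\|\operatorname{Off}(X'X)\|_{(2p)}\le C(nT)^{1/(2p)}\Big\{\sqrt{(\alpha+pw)(\rho+pw)}+\rho+pw\Big\}.
$$

*Proof.* By scaling, take $w=1$. Expand $\mathrm E\operatorname{tr}\{\operatorname{Off}(X'X)^{2p}\}$ over closed walks $c_1,i_1,c_2,\dots,c_{2p},i_{2p},c_1$ in which cyclically consecutive columns differ. A walk contributes only if it uses every edge $(i,c)$ an even number of times. Its contribution is then at most $T$ times the product of the $b_{ic}$ along it.

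Group these walks by *shape*, meaning the pattern of equalities among their row labels and among their column labels. Consider a shape with $u$ distinct rows and $v$ distinct columns, and fix a spanning tree rooted at $c_1$. Every tree edge is used at least twice, and all $b_{ic}\le1$. Summing over labels from the leaves to the root shows that the shape contributes at most $Tn\,\alpha^u\rho^{v-1}$.

Now let $\Xi$ be an $n_1\times n_2$ matrix of independent random signs, where $n_1=\lceil\alpha\rceil+2p$ and $n_2=\lceil\rho\rceil+2p$. The same shapes occur in the expansion for $\operatorname{Off}(\Xi'\Xi)=\Xi'\Xi-n_1\mathbf I$. There each shape contributes its number of labelings. Since $u,v\le2p$, this number is at least $n_2\alpha^u\rho^{v-1}$. Consequently,
$$
\mathrm E\|\operatorname{Off}(X'X)\|^{2p}\le\frac{Tn}{n_2}\,\mathrm E\operatorname{tr}(\Xi'\Xi-n_1\mathbf I)^{2p}\le Tn\,\mathrm E\|\Xi'\Xi-n_1\mathbf I\|^{2p}.
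$$
With probability at least $1-2\exp(-t^2)$, all $n_2$ singular values of $\Xi$ lie within $C(\sqrt{n_2}+t)$ of $\sqrt{n_1}$ [20, Theorem 4.6.1]. Integrating this tail bound gives
$$
\|\Xi'\Xi-n_1\mathbf I\|_{(2p)}\le C\big\{\sqrt{n_1(n_2+p)}+n_2+p\big\},
$$
which proves the lemma. ∎

### A.4 Proof of Theorem 1

The hypothesis implies $s\le1$. Hence $m(d+\lambda)\le I$, and in particular $I\ge2d+2$.

*Step 1: factorization by rank.* Put $A_{k,u}=\Sigma^{-1/2}Z_k(u)M_k^{-1/2}$, and let $\bar A_k$ be its mean over $u$. Let $U_k$ have block rows $A_{k,\pi_k(i)}-\bar A_k$. Then $G_{kl}=U_k'U_l$ and $U_k'U_k=\mathbf I$.

Write $\bar u=\max(u,r)$, and assign rank $u$ to the class $q(u)=\lfloor\log_2\bar u\rfloor$. There are at most $2\lambda$ classes, and class $q$ contains at most $2^{q+1}$ ranks. Since $N_{k,e}\ge r$, rank $u$ reaches exposure time $e$ exactly when $\bar u\le N_{k,e}$. It follows that $A_{k,u}=B_{k,u}R_{k,q(u)}$, where
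$$
B_{k,u}=\sigma2^{-q(u)/2}\,\Sigma^{-1/2}Z_k(u),\qquad R_{k,q}=\sigma^{-1}2^{q/2}\operatorname{diag}_e\big(1\{N_{k,e}\ge2^q\}\big)M_k^{-1/2}.
$$
We have $\|Z_k(u)\|\le1$, $Z_k(u)'Z_k(u)\preceq D_k/\bar u$, and $\sum_{q\ge0:\,2^q\le N}2^q\le2N$. Together with (2), these give
$$
\|B_{k,u}\|^2\le2^{-q(u)},\qquad \sum_qR_{k,q}'R_{k,q}\preceq2h\mathbf I,\qquad \sum_u\|A_{k,u}\|^2\le\sum_u\frac h{\bar u}\le h\lambda . \tag{6}
$$

*Step 2: separating the early adopters.* Let $E_k=\{i:\pi_k(i)\le d\}$ and $E=\bigcup_kE_k$. Let $\Pi$ be the projection onto the block rows in $E$. Through Step 4, condition on the assignment of the ranks $1,\dots,d$ for every intervention. The remaining ranks are then assigned uniformly, and independently across interventions.

Let $\hat A_k$ be the mean of $A_{k,u}$ over $u>d$, and put
$$
V_k=\bar A_k-\hat A_k=\frac1{I-d}\sum_{u\le d}(A_{k,u}-\bar A_k).
$$
By Cauchy–Schwarz and $U_k'U_k=\mathbf I$, we have $\|V_k\|^2\le d/(I-d)^2$.

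Split the matrix $U_k+\mathbf 1\otimes V_k$, whose block rows are $A_{k,\pi_k(i)}-\hat A_k$, as $F_k+W_k$. Here $F_k$ is supported on $E_k$ and $W_k$ on its complement. Then $\|F_k\|\le1+\sqrt d\,\|V_k\|\le2$. Because the block rows of each $U_k$ sum to zero,
$$
(F_k+W_k)'(F_l+W_l)=G_{kl}+I\,V_k'V_l .
$$

Write $F=(F_1\ \cdots\ F_m)$, and define $W$ and $V$ likewise. The sets $E_k$ are disjoint, so $\operatorname{Off}(F'F)=0$ and $\|F\|\le2$. Since $F_k'W_k=0$, we have $\operatorname{Off}(F'W)=F'\Pi W$. Finally, $\operatorname{Off}(V'V)$ is a difference of two positive semidefinite matrices, each of norm at most $\sum_k\|V_k\|^2\le4md/I^2$. Therefore
$$
\|G-\mathbf I\|\le\frac{4md}I+\Psi(W),\qquad \Psi(W):=4\|\Pi W\|+\|\operatorname{Off}(W'W)\| . \tag{7}
$$

*Step 3: introducing signs.* The matrix $\operatorname{Off}(W'W)$ is affine in each $W_k$ when the others are fixed. Thus $\Psi^{2p}$ is separately convex for every integer $p\ge1$. Applying Lemma 2 to one intervention at a time gives
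$$
\|\Psi(W)\|_{(2p)}\le\|\Psi(4Y)\|_{(2p)}, \tag{8}
$$
where $Y_k$ has block rows $\xi_{ki}A_{k,\pi_k(i)}1\{i\notin E_k\}$, with independent signs.

Define $X$, with block columns indexed by $c=(k,q)$, by
$$
X_{i,(k,q)}=\xi_{ki}\,B_{k,\pi_k(i)}\,1\{i\notin E_k,\ q(\pi_k(i))=q\}.
$$
Then $Y=XR$, where $R$ is block diagonal in $k$ and its $k$th block stacks the matrices $R_{k,q}$. By (6), $\|R\|^2\le2h$.

For a fixed $k$, the block columns $(k,q)$ have disjoint supports. Hence, given the permutations, the nonzero blocks of $X$ carry independent signs. For the same reason, $\operatorname{Off}(X'X)$ is the same whether blocks are indexed by $k$ or by $(k,q)$. We conclude that
$$
\Psi(4Y)\le16\sqrt{2h}\,\|\Pi X\|+32h\,\|\operatorname{Off}(X'X)\| . \tag{9}
$$

*Step 4: row and column sums.* Each nonzero block of $X$ in class $q$ has squared norm at most $2^{-q}\le w:=4/(d+r)$. These bounds sum to at most 2 in every block column. Let $\rho_i$ be their sum in row $i$, and let $\alpha_c$ be their sum in column $c$ over the rows in $E$.

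The variable $\rho_i$ is a sum of at most $m$ independent terms in $[0,w]$, each with mean at most $4\lambda/(I-d)\le8\lambda/I$. The variable $\alpha_c$ is a sum of at most $md$ draws without replacement from numbers in $[0,w]$ whose average is at most $2/(I-d)\le4/I$. Both therefore have mean at most $8s^2$.

For a sum $\zeta$ of independent terms in $[0,w]$, the inequality $\exp(x)\le1+2x$ on $[0,1]$ gives $\mathrm E\exp(\zeta/w)\le\exp(2\mathrm E\zeta/w)$. This also holds for draws without replacement, because the expectation of a continuous convex function of their sum is at most its value under sampling with replacement [21, Theorem 4]. Hence each of the at most $3I$ variables $\rho_i,\alpha_c$ exceeds $16s^2+wt$ with probability at most $\exp(-t)$.

Take $p=\lceil\log(IT)\rceil$, and put
$$
\omega=\max\big(\max_i\rho_i,\ \max_c\alpha_c\big)+pw .
$$
Since $pw\le8s^2$, a union bound and integration give $\|\omega\|_{(2p)}\le Cs^2$.

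The matrix $X$ has at most $2m\lambda\le2I$ block columns, so the dimension factor in Lemma 3 is bounded. Apply that lemma conditionally on the permutations, to $X$ and to $\Pi X$. The conditional $(2p)$-norms of $\operatorname{Off}(X'X)$ and $\operatorname{Off}(X'\Pi X)$ are at most $C(\sqrt\omega+\omega)$ and $C\omega$, respectively. Moreover,
$$
\|\Pi X\|^2\le\max_c\alpha_c+\|\operatorname{Off}(X'\Pi X)\| .
$$
Averaging over the permutations gives $\|\operatorname{Off}(X'X)\|_{(2p)}\le Cs$ and $\|\Pi X\|_{(2p)}\le Cs$.

Equations (7)–(9) now give $\|G-\mathbf I\|_{(2p)}\le Chs$, uniformly over the assignment of early ranks. After multiplying $C$ by $\mathrm e$, Markov's inequality shows that $\mathcal A$ fails with probability at most $\exp(-2p)\le(IT)^{-2}$.

*Step 5: variances.* On $\mathcal A$ we have $\Lambda\le(1-\eta)^{-1}\le1+2\eta\le2$. Use the identity
$$
G^{-1}=\mathbf I-(G-\mathbf I)+(G-\mathbf I)G^{-1}(G-\mathbf I). \tag{10}
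$$
Its middle term has zero diagonal blocks, so $\mathbf I\preceq(G^{-1})_{kk}\preceq(1+2\eta^2)\mathbf I$. This is the stated bound on $\operatorname{Var}(\hat\delta_k)$.

For (3), let $x$ be the unit vector proportional to $M_k^{-1/2}c$, and put $v=U_kx$. By (10), the excess variance ratio on $\mathcal A$ is at most $2\sum_{l\ne k}|U_l'v|^2$. The vector $v$ has unit length, and its blocks $v_i$ sum to zero.

Suppose first that $\pi_l$ is uniform and independent of $\pi_k$. Put $K_l=\sum_u(A_{l,u}-\bar A_l)(A_{l,u}-\bar A_l)'$. For block rows $U_{l,i}$ and $U_{l,j}$ of $U_l$, the expectation of $U_{l,i}U_{l,j}'$ is $K_l/I$ if $i=j$, and $-K_l/\{I(I-1)\}$ otherwise. Since $K_l\preceq\sum_uA_{l,u}A_{l,u}'$, equation (6) gives
$$
\mathrm E\big(|U_l'v|^2\mid\pi_k\big)=\frac1{I-1}\sum_iv_i'K_lv_i\le\frac{h\lambda}{I-1}.
$$
Under restricted randomization, $(\pi_k,\pi_l)$ has the law of an independent pair conditioned on $E_k\cap E_l=\emptyset$. That event has probability at least $1-d^2/I\ge1/2$, so conditioning at most doubles the expectation. Summing over $l\ne k$ proves (3). ∎

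### A.5 Proof of Theorem 2

*Step 1: removing the covariance.* Let $\phi(z)=\sum_{u=0}^P\phi_uz^u$ be the autoregressive polynomial, scaled so that the innovations have unit variance. Then $\phi_0\ne0$ and $\phi(1)\ne0$. Write $\Gamma_{[P]}$ for the leading $P\times P$ submatrix of $\Gamma$. For $v\in\mathbb R^T$, the prediction error decomposition is
$$
v'\Gamma^{-1}v=v_{1:P}'\Gamma_{[P]}^{-1}v_{1:P}+\sum_{j>P}\tilde v_j^2,\qquad \tilde v_j=\sum_u\phi_uv_{j-u},
$$
where entries with nonpositive index are zero. If $v$ vanishes in the first $P$ periods, it follows that
$$
v'\Gamma^{-1}v=|\tilde v|^2,\qquad \mathbf 1'\Gamma^{-1}v=\phi(1)\mathbf 1'\tilde v .
$$
Also, $\mathbf 1'\Gamma^{-1}\mathbf 1\ge(T-P)\phi(1)^2$.

Restrict each $\delta_k$ to its $\nu$ longest exposure times. Then $Z_{k,i}\delta_k$ is supported on the last $\nu$ periods, so it vanishes in the first $P$. Filtering commutes with shifts, so the filtered version of $Z_{k,i}\delta_k$ is $Z_{k,i}y_k$, where $y_k$ is the filtered effect curve. The map $\delta_k\mapsto y_k$ is triangular and is a bijection on curves with this support. Index $y_{k,n}$ in reverse, so that $y_{k,n}=0$ for $n>\nu$.

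Let $a_{ki}$ be the wave of cluster $i$ for intervention $k$. Dropping the centering in (1) and using $\Sigma^{-1}\preceq\Gamma^{-1}$ gives
$$
\delta'M\delta\le\sum_{i=1}^I\sum_{t\ge0}\Big(\sum_{k=1}^my_{k,a_{ki}+t}\Big)^2=:y'Q_\nu y . \tag{11}
$$

We next bound $M_k$ from below. The Sherman–Morrison formula gives
$$
\kappa\Sigma^{-1}\succeq\Sigma_0^{-1}\succeq\Gamma^{-1}-\frac{\Gamma^{-1}\mathbf J\Gamma^{-1}}{\mathbf 1'\Gamma^{-1}\mathbf 1}.
$$
Put $z_a=Z_ay_k$. Bounding the centered sum of squares in the subtracted term by its uncentered version,
$$
\frac\kappa r\,\delta_k'M_k\delta_k\ge\sum_a|z_a|^2-\frac1S\Big|\sum_az_a\Big|^2-\frac1{T-P}\sum_a(\mathbf 1'z_a)^2 .
$$
At most $\nu$ of the vectors $z_a$ are nonzero, and each has at most $\nu$ nonzero entries. By Cauchy–Schwarz, the right side is at least $\{1-2\nu/(S-P)\}\sum_a|z_a|^2$. Here $\sum_a|z_a|^2=\sum_nny_{k,n}^2$.

By the definition of $\Lambda$, we have $\delta'M\delta\ge\Lambda^{-1}\sum_k\delta_k'M_k\delta_k$. Combining this with (11) gives
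$$
Q_\mu\succeq\frac rL\,\mathbf I_m\otimes\operatorname{diag}(1,\dots,\mu)\qquad(1\le\mu\le\nu), \tag{12}
$$
where $Q_\mu$ is the principal submatrix of $Q_\nu$ on the indices $n\le\mu$.

*Step 2: a determinant recursion.* Each period adds information of rank at most $I$. We exploit this by a telescoping determinant, a device familiar from recursive least squares [22].

Let $y$ be supported on $n\le\mu$. Put $y^+_{k,n}=y_{k,n+1}$ and $(Oy)_i=\sum_ky_{k,a_{ki}}$. Separating the term $t=0$ in (11) gives
$$
y'Q_\mu y=|Oy|^2+(y^+)'Q_{\mu-1}y^+ .
$$
Order the coordinates with $n=1$ first, and let $\Omega=r\mathbf I_m\oplus Q_{\mu-1}$. Then $Q_\mu\preceq\Omega+O'O$.

Each column of $O$ is the indicator of a wave and has squared length $r$. By (12) and $L\ge1$,
$$
\operatorname{tr}(O\Omega^{-1}O')\le m+mLH_{\mu-1}\le mL(2+\log\nu).
$$
The matrix $O\Omega^{-1}O'$ has order $I$. Sylvester's determinant identity and the arithmetic–geometric mean inequality give
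$$
\det Q_\mu\le\det\Omega\,\det(\mathbf I+O\Omega^{-1}O')\le r^m\det Q_{\mu-1}\,\{1+\gamma L(2+\log\nu)\}^I,
$$
with $\det Q_0=1$. Iterate over $\mu=1,\dots,\nu$. Using (12) and $\nu!\ge(\nu/\mathrm e)^\nu$ for the lower bound,
$$
\Big(\frac{r\nu}{\mathrm eL}\Big)^{m\nu}\le\det Q_\nu\le r^{m\nu}\{1+\gamma L(2+\log\nu)\}^{I\nu}.
$$
Canceling $r^{m\nu}$ and taking the $(I\nu)$th root proves (4).

For (5), take $\nu=\lceil(S-P)/4\rceil$. Then $T/8\le\nu\le(S-P)/3$, so $L\le3\kappa\Lambda$. Proposition 1 gives $\gamma<1$. Inequality (4) therefore implies
$$
\frac{T^\gamma}{8\mathrm e}\le L^2(3+\varepsilon)\le9\kappa^2\Lambda^2(3+\varepsilon).
$$
Since $72\mathrm e<200$, this proves (5). ∎

### A.6 Proof of Corollary 1

Let $f$ be the spectral density, normalized so that white noise of unit variance has $f=1$. Lemma 1 gives $h\le36\max f/\min f$.

*Case 1.* Here $d=\lfloor\log T/\sqrt\varepsilon\rfloor$ and $\lambda=1+\log S\le2\log T$. Hence
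$$
\frac{m(d+\lambda)}I\le\sqrt\varepsilon+2\varepsilon,\qquad \frac{\log(IT)}{d+r}\le2\sqrt\varepsilon+\frac{\log(d+r)}{d+r}.
$$
Since $d\to\infty$, both bounds tend to zero, and Theorem 1 applies.

We also verify the two remarks after the corollary. If $d$ is reduced to $\lfloor\sqrt{I/2}\rfloor$, then $\log(IT)/(d+r)=O(\log I/\sqrt I)$, so again $s\to0$. If $m=o(\sqrt I/\log I)$, choose $d$ with $d/\log I\to\infty$ and $m^2d^2/I\to0$. Then $s\to0$. Independent permutations satisfy the restriction with probability at least $1-m^2d^2/I$, and conditionally on doing so they follow $d$-restricted randomization.

*Case 2.* Fix $\kappa>1$. Approximate $1/f$ uniformly by a strictly positive cosine polynomial. By the Fejér–Riesz theorem, such a polynomial equals $|\phi|^2$ on the unit circle, for a real polynomial $\phi$ with no zeros in the closed unit disc. We can thus arrange that $|\phi|^{-2}\le f\le\kappa|\phi|^{-2}$. Theorem 2 then applies with this $\kappa$ and a fixed order $P$.

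Take $\nu=\lfloor T/\log T\rfloor$, so that $\gamma\to0$ and $\gamma\log\nu\to\varepsilon_0$. Along any subsequence on which $\Lambda^*$ has a finite limit $\Lambda_\infty$, we have $L\to\kappa\Lambda_\infty$. Inequality (4) gives
$$
\mathrm e^{\varepsilon_0}\le1+\varepsilon_0\kappa\Lambda_\infty .
$$
Now let $\kappa$ decrease to 1.

*Case 3.* Apply (5) with $P=0$ and $\kappa=\max f/\min f$, noting that $T^{m/I}=\mathrm e^\varepsilon$.

If $\varepsilon$ does not tend to zero, some subsequence falls under case 2 or case 3. This proves the equivalence. ∎

## References

1. Hussey MA, Hughes JP. Design and analysis of stepped wedge cluster randomized trials. *Contemp Clin Trials*. 2007;28:182–191.
2. Kenny A, Voldal EC, Xia F, Heagerty PJ, Hughes JP. Analysis of stepped wedge cluster randomized trials in the presence of a time-varying treatment effect. *Stat Med*. 2022;41:4311–4339.
3. Hughes JP, Lee WY, Troxel AB, Heagerty PJ. Sample size calculations for stepped wedge designs with treatment effects that may change with the duration of time under intervention. *Prev Sci*. 2024.
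4. Kenny A, Voldal EC, Xia F, Chan KCG, Heagerty PJ, Hughes JP. Factors affecting power in stepped wedge trials when the treatment effect varies with time. arXiv:2503.11472.
5. Lyons VH, Li L, Hughes JP, Rowhani-Rahbar A. Proposed variations of the stepped-wedge design can be used to accommodate multiple interventions. *J Clin Epidemiol*. 2017;86:160–167.
6. Grayling MJ, Mander AP, Wason JMS. Admissible multi-arm stepped-wedge cluster randomized trial designs. arXiv:1710.03496.
7. Sundin P, Crespi CM. Power analysis for stepped wedge trials with multiple interventions. *Stat Med*. 2022. doi:10.1002/sim.9301.
8. Chen Z, Wang W, Lu Y, Halpern SD, Courtright KR, Li F, Harhay MO. Time-varying treatment effect models in stepped-wedge cluster-randomized trials with multiple interventions. arXiv:2504.14109.
9. Levy SM, Yamal JM. A generalized multiple-intervention stepped wedge design framework for treatment effect estimation in the presence of non-uniform cluster-period correlation structures. arXiv:2606.23499.
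10. Levy SM, Yamal JM. A framework for parametric time-varying treatment effects in multiple intervention stepped wedge design clinical trials in the presence of non-uniform cluster-period correlation structures. arXiv:2607.22936.
11. Girling AJ, Hemming K. Statistical efficiency and optimal design for stepped cluster studies under linear mixed effects models. *Stat Med*. 2016;35:2149–2166.
12. Xiong R, Athey S, Bayati M, Imbens G. Optimal experimental design for staggered rollouts. arXiv:1911.03764.
13. Halkiewicz SMS, Alexeev S. Adequacy radii for stepped-wedge trials with time-varying effects. arXiv:2610.35853.
14. Rao CR. Factorial experiments derivable from combinatorial arrangements of arrays. *J R Stat Soc Suppl*. 1947;9:128–139.
15. Addelman S. Orthogonal main-effect plans for asymmetrical factorial experiments. *Technometrics*. 1962;4:21–46.
16. Schwabe R. *Optimum Designs for Multi-Factor Models*. Springer; 1996.
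17. Bandeira AS, van Handel R. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. *Ann Probab*. 2016;44:2479–2506.
18. Bandeira AS, Ding Y. The spectral norm of random lifts of matrices. arXiv:2006.06505.
19. Cai TT, Han R, Zhang AR. On the non-asymptotic concentration of heteroskedastic Wishart-type matrix. arXiv:2008.12434.
20. Vershynin R. *High-Dimensional Probability*. Cambridge University Press; 2018.
21. Hoeffding W. Probability inequalities for sums of bounded random variables. *J Am Stat Assoc*. 1963;58:13–30.
22. Lai TL, Wei CZ. Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann Stat*. 1982;10:154–166.
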